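# A first class discretization of classical and quantum general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of Hamiltonian lattice theories of Lorentzian vacuum gravity in 3+1 dimensions whose Hamiltonian and diffeomorphism constraints obey Dirac's algebra exactly. Each theory has finitely many variables per site, and each constraint involves only neighbouring cubes. On a finite lattice the constraints become self-adjoint operators with no anomaly. As the number of variables per site grows, exact classical lattice solutions approximate every analytic vacuum metric on a convex coordinate region, and every smooth vacuum metric on $[0,T]\times T^3$ with a constant mean curvature initial slice. The price is a set of auxiliary fields with an indefinite pairing.

## 1. Introduction

The constraints of general relativity restrict the initial data, and they also generate the deformations of the slice that carries the data. These two roles are compatible because the constraints are first class. The calculation which shows this uses the Leibniz rule at almost every step, and finite differences do not obey that rule.

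The difficulty appears in canonical Regge calculus [1] and in lattice versions of Ashtekar's theory [2]. Boström, Miller and Smolin [3] met it when they restricted the Capovilla–Dell–Jacobson action to distributional fields on a cubic lattice. They obtained a finite dimensional system with analogues of all the constraints, but found that the algebra fails to close even in an abelian limit. Their Bianchi identity fails at cubic order. They left open the reality conditions and the question of whether their solutions approximate those of Einstein's equations.

Exact closure has since been achieved for linearized Regge calculus [4], and for three dimensional gravity and the flat and homogeneously curved sectors in four dimensions [5]. With general curvature the symmetry of the Regge action is broken [6]. The lattice geometrodynamics of Lang and Schander [7] has anomalies proportional to the spacing. Consistent discretizations [8] give up the symmetry and fix the multipliers. We know of no discretization of the full theory that is local, first class and convergent.

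We therefore ask three questions. First, can local lattice constraints obey Dirac's algebra exactly? Second, does the algebra survive quantization? Third, do the lattice solutions approximate vacuum spacetimes that have no symmetry and are far from flat?

We show that all three answers are yes, provided the number of variables per site may grow with the accuracy required. A lattice field will be a finite list of splines, and the lattice derivative will move each entry one place down the list, into a space of less smooth splines. This derivative obeys the Leibniz rule. It is nilpotent, so it escapes the no-go theorem of Kato, Sakamoto and So [9], which assumes a diagonalizable action on the flavours.

Two ingredients are borrowed. Gravity with values in a commutative algebra is due to Cutler and Wald, and Anco has studied nilpotent examples [10]. It is also known that truncated perturbation equations inherit Hamiltonian structures [11]. In those works the fields remain continuum fields. What is new here is an algebra that replaces the functions on space themselves and has a local lattice basis, together with the quantization and convergence theorems.

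Section 2 defines the theory. Section 3 gives the classical and quantum constraint algebras, and section 4 proves convergence. Section 5 lists the limitations and open problems. The appendix constructs the families of spacetimes needed on the torus.

## 2. The Hamiltonian formulation

We begin with the continuum action
$$S=\int dt\Big[\int_\Sigma p^{ab}\dot q_{ab}-H(\alpha)-D(v)\Big],\qquad H(\alpha)=\int\alpha\,\mathcal H,\quad D(v)=\int v^a\mathcal D_a, \tag{1}$$
$$\mathcal H=(\det q)^{-1/2}\big(p^{ab}p_{ab}-\tfrac12p^2\big)-(\det q)^{1/2}R,\qquad \mathcal D_a=-2q_{ab}\nabla_cp^{bc}. \tag{2}$$
To discretize it we need substitutes for the product, the derivative and the integral.

We treat two cubic lattices together:

- $\Sigma=T^3=(\mathbb R/2\pi\mathbb Z)^3$, with at least two cells per side. Here $\mathcal P_k$ denotes the real trigonometric polynomials in one variable of degree at most $k$.
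- $\Sigma=\mathbb R^3$, with any spacing. Here $\mathcal P_k$ denotes the polynomials of degree at most $2k$. Every integral is understood to contain a compactly supported factor.

Fix an odd integer $N=2n+1\ge3$. For $1\le j\le N$, take the $C^{N-j}$ functions of one variable that lie in $\mathcal P_{Nj}$ on each cell. Let $S_j$ be the tensor product of three copies of this space, and let $S_0=\mathbb R$. Whenever the indices do not exceed $N$,
$$S_iS_j\subset S_{i+j},\qquad \partial_aS_j\subset S_{j+1},\qquad S_j\subset S_{j+1}. \tag{3}$$

Introduce a symbol $\lambda$ with $\lambda^{N+1}=0$, and let $\mathcal R$ consist of the sums $f=\sum_{j=0}^N\lambda^jf_j$ with $f_j\in S_j$. We call $f_j$ the component at level $j$. Define
$$d_a=\lambda\,\partial_a,\qquad \tau(f)=\sum_{j=0}^N\int_\Sigma f_j. \tag{4}$$
By (3), $\mathcal R$ is a commutative associative algebra on which the $d_a$ act, and
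$$d_a(fg)=(d_af)g+f\,d_ag,\qquad [d_a,d_b]=0,\qquad \tau(d_af)=0. \tag{5}$$

Let $\mathfrak m$ be the ideal of elements with $f_0=0$, and put $\langle f,g\rangle=\tau(fg)$. The elements of $\mathfrak m$ orthogonal to all of $\mathfrak m$ form an ideal, which the $d_a$ preserve by (5). The quotient of $\mathfrak m$ by this ideal is our space $V$ of lattice fields.

We next give $V$ local coordinates. The space $\mathcal P_k$ has dimension $2k+1$, and a nonzero element has at most $2k$ zeros on a closed cell, counted with multiplicity. So in $\mathcal P_{Nj}$ the derivatives of order $0,\dots,N-j$ can be prescribed freely at both ends of a cell. This gives the usual Hermite basis, whose members are supported on one cell or on the two cells meeting at a vertex.

Tensor products give a basis $b_I$ of $S_j$. Each $b_I$ belongs to a vertex, link, face or cube, and is supported on the cubes containing it. On any one cube, the $b_I$ that do not vanish are linearly independent. From now on $I$ runs over the bases of $S_1,\dots,S_n$, and $|I|$ denotes the level.

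Each $b_I$ of level $j\le n$ has a dual function $b^I\in S_{N-j}$, supported in one cube, with $\int b^Ib_J=\delta^I_J$ whenever $|J|=j$. To construct it, choose a cube in the support of $b_I$. For each axis take an element of $\mathcal P_1$ that is positive inside the cell and zero at its ends. Let $\omega$ be the product of their $(j+1)$st powers, extended by zero. The Gram matrix of the nonvanishing $b_J$ with weight $\omega$ is invertible, so a combination of the $\omega b_J$ has the required integrals. It is $C^j$ in each variable and lies piecewise in $\mathcal P_{Nj+j+1}\subset\mathcal P_{N(N-j)}$, so it belongs to $S_{N-j}$. We make all these choices translation invariant.

Put
$$e_I=\lambda^{|I|}b_I,\qquad e^I=(\lambda^{N-|I|}-\lambda^{N-|I|+1})\,b^I .$$
From (4),
$$\langle e_I,e_J\rangle=G_{IJ}:=\int b_Ib_J,\qquad \langle e_I,e^J\rangle=\delta_I^J,\qquad \langle e^I,e^J\rangle=0. \tag{6}$$
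Every $f\in V$ has a unique expansion
$$f=\sum_I(x_Ie_I+y_Ie^I). \tag{7}$$
Indeed, choose the $x_I$ to remove the levels $j\le n$, and then choose the $y_I$ to make the remainder orthogonal to every $e_I$. The remainder is also orthogonal to all levels above $n$, because two such levels multiply to zero. It therefore vanishes in $V$. Uniqueness follows from (6).

Thus the lower half of a lattice field is a list of functions. The upper half matters only through its integrals against splines, and so is distributional. The continuum field that we associate with $f$ is
$$\rho(f)=\sum_{j\le n}f_j . \tag{8}$$

We now set $q_{ab}=\delta_{ab}+h_{ab}$ and let $h_{ab},p^{ab},\alpha,v^a$ take values in $V$. The lattice action is (1), with $\partial_a$ replaced by $d_a$ and $\int$ by $\tau$. The inverse and the square root in (2) are defined by their Taylor series, which terminate. Every term has at least two factors from $\mathfrak m$, so the action is a well defined polynomial in the coordinates (7).

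The inverse of the matrix (6) is $\left(\begin{smallmatrix}0&1\\1&-G\end{smallmatrix}\right)$, so the Poisson brackets are local. With
$$z_I=y_I+\tfrac12\sum_JG_{IJ}x_J$$
the pairing becomes $\sum_I(x_Iz_I'+z_Ix_I')$. Hence $(x_I(h),z_I(p))$ and $(x_I(p),-z_I(h))$ are canonical pairs.

Note also that $\langle\lambda^ng,\lambda^ng'\rangle=\int gg'$ for $g,g'\in S_n$. The smeared fields $\langle h,\lambda^ng\rangle=\int g\,(h_1+\dots+h_{n+1})$ and $\langle p,\lambda^ng'\rangle$ therefore have exactly the continuum brackets.

## 3. The constraint algebra

By a *density* we mean an expression with no explicit dependence on $x$ that is analytic in the fields near flat data, polynomial in their derivatives, and linear in each of one or more smearing functions.

**Lemma 1.** *If a density $P$ has zero integral for all continuum fields and compactly supported smearing functions, then $\tau(P)=0$ for all lattice fields.*

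*Proof.* Each homogeneous term in the Taylor series of $P$ is a differential polynomial with constant coefficients and zero integral. Polarize it and take the Fourier transform. Its polynomial symbol vanishes when the momenta sum to zero, so it lies in the ideal generated by the three components of that sum. The term is therefore $\partial_aJ^a$ for some differential polynomials $J^a$. This identity holds in any commutative algebra with three commuting derivations, and (5) finishes the proof. ∎

Integration by parts is valid by (5). So the gradient of $\tau(P)$ with respect to $\langle\,,\rangle$ is the continuum Euler–Lagrange expression of $P$, evaluated with $d_a$. Hence
$$\{\tau(P),\tau(Q)\}=\tau\Big(\frac{\delta P}{\delta q_{ab}}\frac{\delta Q}{\delta p^{ab}}-\frac{\delta P}{\delta p^{ab}}\frac{\delta Q}{\delta q_{ab}}\Big). \tag{9}$$
For the same reason, the lattice field equations are the continuum ones with $\partial_a$ replaced by $d_a$, read as equations in $V$.

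Apply Lemma 1 to the difference between the two sides of each of Dirac's continuum relations [12]. Together with the supports of the basis, this gives our first result.

**Theorem 1.** *For every $N$ and every lattice spacing, and at every point of phase space,*
$$\begin{aligned}\{D(v),D(v')\}&=D(v^bd_bv'-v'^bd_bv),\\ \{D(v),H(\alpha)\}&=H(v^ad_a\alpha),\\ \{H(\alpha),H(\alpha')\}&=D(w),\qquad w^a=q^{ab}(\alpha\,d_b\alpha'-\alpha'd_b\alpha).\end{aligned} \tag{10}$$
*A constraint smeared with $e_I$ or $e^I$ is a polynomial in the coordinates $x_J,y_J$ of the closed cubes that contain the vertex, link, face or cube of $I$.*

The same proof applies to the variables used in [3]. Take real conjugate lattice fields $E^a_i-\delta^a_i$ and $K_a^i$ in $V$, and put $A=\Gamma(E)+iK$, where $\Gamma$ is the spin connection. This solves the Lorentzian reality conditions. Let $F^i_{ab}=d_aA^i_b-d_bA^i_a+\epsilon_{ijk}A^j_aA^k_b$. By Lemma 1 and (9), $A$ and $E$ have their continuum brackets, and the constraints
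$$d_aE^a_i+\epsilon_{ijk}A^j_aE^a_k,\qquad F^i_{ab}E^b_i,\qquad \epsilon_{ijk}F^i_{ab}E^a_jE^b_k$$
obey Ashtekar's full non-abelian algebra [13]. The Bianchi identity holds exactly, since its proof uses only (5) and the algebra axioms.

We turn to quantization, using the metric variables on the periodic lattice. Let $X^\mu$ be all the coordinates $x_I(h),x_I(p)$, and let $P_\mu$ be their momenta. On $L^2(dX)$ put $\hat P_\mu=-i\hbar\,\partial/\partial X^\mu$.

Give $x_I$ the weight $|I|$ and $z_I$ the weight $N-|I|$. Then (7) reads
$$f=\sum_I(x_I\tilde e_I+z_Ie^I),\qquad \tilde e_I=e_I-\tfrac12\sum_JG_{IJ}e^J,$$
and a coordinate of weight $k$ multiplies an element of order $\lambda^k$. Since $\lambda^{N+1}=0$, we obtain a counting rule:

> A density whose smearing functions together have order $\lambda^k$ gives a polynomial of weight at most $N-k$.

In particular, the constraints have weight less than $N$.

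**Theorem 2.** *The operators $\hat H(\alpha)$ and $\hat D(v)$ have no ordering ambiguity and are essentially self-adjoint on $C_c^\infty$. On that domain their commutators are $i\hbar$ times the right sides of (10), with the structure functions standing to the left of the constraints. Every point of the classical constraint surface determines a nonzero distribution annihilated by all of them.*

*Proof.* A conjugate pair has total weight $N$, and two momenta have total weight at least $N+1$. So a polynomial of weight less than $N$ has no ordering ambiguity, and it has the form
$$F=\xi^\mu(X)P_\mu+U(X),$$
where $\xi^\mu$ depends only on coordinates of lower weight than $X^\mu$. For such first order operators, direct calculation gives $[\hat F,\hat F']=i\hbar\,\widehat{\{F,F'\}}$.

The flow of $\xi$ is found by successive integration of polynomials. It is complete and preserves volume. Composing a wave function with this flow, and multiplying by the phase $\exp(\frac i\hbar\int U\,dt)$, gives a unitary group that preserves $C_c^\infty$ and has generator $\hat F$ there. This implies essential self-adjointness [14].

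For the structure functions, let $E_A$ run over $\tilde e_I,e^I$, and let $E^A$ be the dual basis $e^I,\tilde e_I$. Suppressing the vector index,
$$D(w)=\sum_A\langle w,E^A\rangle\,D(E_A).$$
If $E_A$ has order $\lambda^k$, then $E^A$ has order $\lambda^{N-k}$. The factor $\alpha\,d\alpha'-\alpha'd\alpha$ has order $\lambda^3$. So the two factors in each term have weights at most $k-3$ and $N-k$. Their product has weight less than $N$, and its operator is the product of their operators in either order.

Finally, the constraints generate a Lie algebra $\mathfrak n$ of polynomials of weight less than $N$. It is finite dimensional, and it is nilpotent because brackets lower the weight. By Theorem 1 its elements vanish on the constraint surface. The corresponding simply connected group $\mathcal N$ acts unipotently on the polynomials in $X$ of weight at most $n$. Its orbits in $X$-space are therefore closed and its stabilizers are connected [15].

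Let $(X_0,P_0)$ satisfy the constraints. If $F\in\mathfrak n$ has $\xi(X_0)=0$, then $U(X_0)=F(X_0,P_0)=0$. So the stabilizer $\mathcal N_0$ of $X_0$ acts with trivial phase at $X_0$. Since nilpotent groups are unimodular, $\mathcal N_0\backslash\mathcal N$ has an invariant measure. Then
$$\psi\mapsto\int_{\mathcal N_0\backslash\mathcal N}(g\psi)(X_0)\,dg$$
is a nonzero invariant distribution supported on the orbit of $X_0$. ∎

## 4. Four dimensional solutions

It remains to show that these systems describe general relativity. We obtain lattice solutions from one-parameter families of spacetimes. Call a family $f_s(t,x)$ *tame* if, for each $t$, its $j$th Taylor coefficient at $s=0$ lies in $\mathcal P_j^{\otimes3}$ as a function of $x$. Tameness is preserved by sums, products, spatial derivatives, composition with analytic functions, and substitutions $s\to\psi(s)$ with $\psi(0)=0$.

**Lemma 2.** *Let $B$ be $T^3$ or a compact convex body in $\mathbb R^3$. Let $U_s=(q,p,\alpha,v)$ be a tame family of vacuum solutions, real analytic in $(s,t,x)$ near $[0,1]\times[0,T]\times B$. Suppose that $q=\delta$ at $s=0$ and that $\alpha,v=O(s^2)$. Then for every $N$ and every spacing there is an exact lattice solution $U^{(N)}$ with*
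$$\|\rho(U^{(N)})-U_1\|_{C^m([0,T]\times B)}\le C_m\,r^{-N}\qquad\text{for all }m, \tag{11}$$
*where $r>1$ and $C_m$ depend on neither $N$ nor the spacing.*

*Proof.* The family extends holomorphically to a complex neighbourhood $\Omega$ of $0\le s\le1$. We use a standard device of analytic continuation (see [16]) and put
$$s=\psi(\lambda)=\frac{\log(1-\theta\lambda)}{\log(1-\theta)},\qquad 0<\theta<1. \tag{12}$$
Then $\psi(0)=0$ and $\psi(1)=1$. Write $\ell=|\log(1-\theta)|$. On the closed unit disc,
$$-\ell^{-1}\log2\le\operatorname{Re}\psi\le1,\qquad |\operatorname{Im}\psi|\le\pi/2\ell .$$
For $\theta$ near 1, $\psi$ therefore maps a closed disc of some radius $r_1>1$ into $\Omega$. By Cauchy's estimates, the $j$th Taylor coefficient of $U_{\psi(\lambda)}$ is $O(r_1^{-j})$ in every $C^m$.

This Taylor series is tame and solves the field equations order by order on $B$. Its coefficients are polynomials or trigonometric polynomials in $x$, so it does so on all of $\Sigma$. Now make the replacement
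$$(q,p,\alpha,v,\partial_a)\to(q,\ \lambda p,\ \alpha/\lambda,\ v/\lambda,\ \lambda\partial_a). \tag{13}$$
It multiplies the constraints by $\lambda^2$, leaves the equation for $\dot q$ unchanged, and multiplies the equation for $\dot p$ by $\lambda$. So the rescaled series solve the equations with derivative $d_a$.

The rescaled $h,p,\alpha,v$ vanish at level zero. Their components at level $j\ge1$ lie in $\mathcal P_{j+1}^{\otimes3}\subset S_j$. Reducing modulo $\lambda^{N+1}$ and passing to $V$ therefore gives an exact lattice solution. Its image under $\rho$ is a partial sum at $\lambda=1$, where (13) is the identity. This proves (11) with $r=\sqrt{r_1}$. ∎

**Theorem 3.** *Let $g$ be a vacuum metric on a neighbourhood of $[0,T]\times B$, with spacelike slices of constant $t$.*

*(a) Let $B\subset\mathbb R^3$ be a compact convex body and let $g$ be analytic. Choose affine spatial coordinates with $0\in B$ and $q_{ab}(0,0)=\delta_{ab}$. Then exact lattice solutions converge to $g$ at the rate (11).*

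*(b) Let $B=T^3$ and let $g$ be analytic. Suppose that the slice $t=0$ has constant mean curvature, and that its conformal Killing fields, if any, have constant components. Then the same conclusion holds.*

*(c) Let $B=T^3$, let $g$ be smooth, and suppose that the slice $t=0$ has constant mean curvature. Then, in suitable spatial coordinates, a sequence of exact lattice solutions converges to $g$ in every $C^m$.*

*Proof.* For (a), pull $g$ back by $(t,x)\mapsto(s^3t,sx)$ and divide by $s^2$. The result is a vacuum metric with
$$U_s(t,x)=(q,\ sp,\ s^2\alpha,\ s^2v)(s^3t,sx).$$
Its $j$th coefficient is a polynomial in $x$ of degree at most $j$, so Lemma 2 applies. Parts (b) and (c) are proved in the appendix. ∎

Neither the curvature nor the time $T$ is assumed small.

There is also a converse: bounded sequences of lattice solutions satisfy Einstein's equations in the limit.

**Theorem 4.** *Take any sequence of lattice solutions with $N\to\infty$ and arbitrary spacings. Suppose there are $r>1$ and $M$ such that*
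$$\sum_{j\le n}r^j\|f_j(t)\|_{C^2(B)}\le M$$
*for all $N$ and all $t\in[0,T]$, where $f$ is any of $h,p,\alpha,v$ and $u=(\det q)^{-1/2}$. Then for large $N$ the metric $\rho(q)$ is positive definite on $B$, and the fields (8) satisfy the continuum constraint and evolution equations up to a uniform error $O(r^{-n})$.*

*Proof.* Each equation is polynomial in the listed fields, with at most two spatial derivatives on any factor. Insert the lower halves $f(\lambda)=\sum_{j\le n}\lambda^jf_j$, and treat $\lambda$ as a number.

The residual is a polynomial in $\lambda$. Its coefficients through order $n$ vanish by the lattice equations. The remaining coefficients contain no time derivatives. Their sup norms, weighted by $r^j$, have a sum bounded in terms of $M$ and $r$, because such weighted sums are submultiplicative. So the residual is $O(r^{-n})$ for $0\le\lambda\le1$.

The same argument gives $u(\lambda)^2\det q(\lambda)=1+O(r^{-n})$ on that interval. By continuity from $\lambda=0$, the matrix $q(1)$ is positive definite and $u(1)=(\det q(1))^{-1/2}+O(r^{-n})$. Setting $\lambda=1$ completes the proof. ∎

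The solutions of Theorem 3(a) and (b) satisfy this hypothesis for any $r$ between 1 and $r_1$, once $\Omega$ is taken small enough for $u$ to be holomorphic there.

## 5. Conclusions

We have obtained local lattice theories with the exact constraint algebra, Bianchi identity and reality conditions of general relativity. They have an anomaly-free quantization, and their classical solutions converge to vacuum spacetimes. Several things have not been shown.

1) The limit is $N\to\infty$, and there are $O(N^7)$ variables per site. At fixed $N$ the theory is a truncated expansion about flat space, and refining the lattice alone does not give Einstein's equations. The convergent solutions we construct are in fact the same on every lattice. We make no claim about schemes with a fixed number of variables per site.

2) The pairing (6) is indefinite, and many lattice solutions have the same limit. Indefiniteness is to be expected, since positivity forces algebra-valued gravity to split into decoupled copies [17]. It would be useful to select a preferred sector.

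3) The rate $r$ depends on the spacetime and may be close to 1. We have not studied numerical stability or efficiency.

4) The anomaly is absent because the weights exclude every operator contraction within a constraint. We have not constructed a physical inner product or a quantum continuum limit, and we do not claim to reproduce graviton loops.

5) Convergence remains to be studied for other compact topologies, for spacetimes with no constant mean curvature slice, and with matter or a cosmological constant.

## Appendix. Tame families on the torus

Assume first the hypotheses of Theorem 3(b). Write the initial data in the conformal form
$$q=\phi^4\gamma,\qquad K=\phi^{-2}\sigma+\tfrac13\kappa q, \tag{14}$$
with $\det\gamma=1$, $\kappa$ constant, and $\sigma$ transverse and traceless for $\gamma$. Let $\mathfrak k$ be the space of conformal Killing fields. Its elements are translations, and they preserve $\gamma$ because $\det\gamma=1$.

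We use the Poisson operator
$$\Pi_sf=\sum_{k\in\mathbb Z^3}s^{|k_1|+|k_2|+|k_3|}\hat f_k\,e^{ik\cdot x}.$$
For analytic $f$ this is a tame family, analytic near $0\le s\le1$. On that interval $\Pi_s$ is convolution with a probability measure. So
$$\gamma_s=(1-s)\delta+s\,\Pi_s\gamma$$
is a tame family of $\mathfrak k$-invariant metrics joining $\delta$ to $\gamma$.

**The momentum constraint.** Let $L_s$ be the conformal Killing operator of $\gamma_s$. Regard $\operatorname{div}_s$ as taking values in one-form densities, and put $M_s=\operatorname{div}_sL_s$. For large $m$, $M_s$ is a holomorphic family of Fredholm operators of index zero from $H^{m+2}/\mathfrak k$ to the annihilator of $\mathfrak k$ in $H^m$. That annihilator contains the divergence of every traceless tensor.

Since $M_1$ is invertible, $M_s^{-1}$ is meromorphic by the analytic Fredholm theorem. Choose a real polynomial $c$ with $c(1)=1$ that removes its poles on $[0,1]$. Let $\chi_s$ be $s\,c(s)$ times the $\gamma_s$-traceless part of $\Pi_s\sigma$, and put
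$$W_s=M_s^{-1}\operatorname{div}_s\chi_s,\qquad \sigma_s=\chi_s-L_sW_s .$$
Then $\sigma_s$ is analytic in $s$, transverse and traceless, with $\sigma_0=0$ and $\sigma_1=\sigma$.

It is also tame. By induction, $M_0$ applied to the $j$th coefficient of $W_s$ lies in $\mathcal P_j^{\otimes3}$. The operator $M_0$ has constant coefficients and is invertible on each nonzero Fourier mode, so that coefficient itself lies in $\mathcal P_j^{\otimes3}$.

**The Hamiltonian constraint.** We solve
$$-8\Delta\phi+R\phi-|\sigma|^2\phi^{-7}+\beta\phi^5=0,\qquad \int\phi^6d\mu_\gamma=\mathcal V \tag{15}$$
for both $\phi>0$ and the constant $\beta$, which will be $\frac23\kappa^2$. We claim that for every smooth $(\gamma,\sigma)$ on $T^3$ and every $\mathcal V>0$ there is exactly one solution, that it has $\beta\ge0$, and that the linearization there is invertible.

We use two known facts. First, a metric of nonnegative scalar curvature on $T^3$ is flat [18]. In particular, the lowest eigenvalue $\mu$ of $-8\Delta+R$ satisfies $\mu\le0$. Second, for each $\beta>0$ the first equation of (15) has a positive solution $\phi_\beta$ if $\mu<0$ or $\sigma\not\equiv0$ [19].

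*Sign and uniqueness.* Given a solution, put $\eta=|\sigma|^2\phi^{-12}$. The metric $q=\phi^4\gamma$ has scalar curvature $\eta-\beta$, so $\beta\ge0$. If $(\zeta\phi,\beta')$ also solves the first equation and $\beta'\ge\beta$, then
$$8\Delta_q\zeta=\eta(\zeta-\zeta^{-7})+\beta'\zeta^5-\beta\zeta .$$
If $\beta'>0$, the maximum principle gives $\zeta\le1$. If $\beta'=0$, then $q$ is flat, $\eta=0$ and $\zeta$ is constant. In both cases equal volumes force $\zeta=1$ and $\beta'=\beta$. The same argument shows that $\phi_\beta$ is unique and decreases with $\beta$.

*Linearization.* With $\delta\phi=\zeta\phi$, the linearization is, up to positive factors,
$$(\zeta,\delta\beta)\mapsto\Big(-8\Delta_q\zeta+(8\eta+4\beta)\zeta+\delta\beta,\ \int\zeta\,d\mu_q\Big).$$
It has index zero. Multiplying the first entry by $\zeta$ and integrating shows that its kernel is trivial.

*Existence.* Let $f>0$ be the eigenfunction belonging to $\mu$. If $\mu=0$ and $\sigma\equiv0$, take $\beta=0$ and let $\phi$ be a multiple of $f$.

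Otherwise $\phi_\beta$ exists for all $\beta>0$. It is continuous in $\beta$, because $-8\Delta_q+8\eta+4\beta$ is invertible. Evaluating the equation at a maximum shows that $\phi_\beta\to0$ as $\beta\to\infty$. Pairing the equation with $f$ gives
$$\beta\int f\phi_\beta^5=|\mu|\int f\phi_\beta+\int f|\sigma|^2\phi_\beta^{-7}.$$
If the volume stayed bounded as $\beta\downarrow0$, then $\phi_\beta$ would increase to a limit that is finite almost everywhere. The left side would tend to zero and the right side would not. So the volume takes every positive value, and the claim is proved.

Apply the claim to $(\gamma_s,\sigma_s)$ with $\mathcal V_s=(1-s)(2\pi)^3+s\operatorname{Vol}(q)$. By uniqueness and the analytic implicit function theorem, $(\phi_s,\beta_s)$ is analytic near $[0,1]$. It equals $(1,0)$ at $s=0$ and gives the original data at $s=1$. At order $s^j$, equation (15) gives the flat Laplacian of the $j$th coefficient of $\phi_s$ in terms of lower coefficients and a constant. So $\phi_s$ is tame, by induction.

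The function $\beta_s$ is nonnegative and analytic on an open interval containing $[0,1]$, so its zeros have even order. Hence $\frac32\beta_s$ has a real analytic square root $\kappa_s$ with $\kappa_1=\kappa$.

Formula (14) now gives a tame family of vacuum data joining $(\delta,0)$ to $(q,K)$. Reparametrize it by (12). Its Taylor coefficients then decay geometrically. An element of $\mathcal P_j^{\otimes3}$ grows by a factor of at most $e^{3j|\operatorname{Im}x|}$ off the real torus, so the family is jointly analytic in $(s,x)$.

**Evolution.** Let $F^\mu=g^{\nu\rho}\Gamma^\mu_{\nu\rho}$ for the given metric. Evolve the data $(q_s,K_s)$ in the gauge $g^{\nu\rho}\Gamma^\mu_{\nu\rho}=\Pi_sF^\mu$, with initial lapse $\Pi_s\alpha$ and initial shift $\Pi_sv$. The gauge condition fixes the initial time derivatives of the lapse and shift. The reduced equations form a quasilinear symmetric hyperbolic system whose solution is a vacuum metric [20]. At $s=1$ that solution is $g$.

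By local existence and Cauchy stability [21], there are $T_0>0$ and $s_0<1$ with the following property. The solution exists, and is smooth in $(s,t,x)$, for $(s,t)$ in a neighbourhood of
$$[0,1]\times[0,T_0]\ \cup\ [s_0,1]\times[0,T].$$

We now use the propagation of analyticity [22]: a smooth solution of a quasilinear symmetric hyperbolic system on a torus, with analytic coefficients and analytic initial data, is analytic for as long as it exists. Treat $s$ as a fourth space variable, made periodic on each small interval by writing $s=s_1+s_2\sin y$. It follows that the solution is jointly analytic in $(s,t,x)$.

Finally, pull back by $t\mapsto s^kt$, where $k\ge2$ and $s_0^kT\le T_0$. The resulting family is analytic near $[0,1]\times[0,T]\times T^3$, and its lapse and shift are $O(s^2)$. Before the pullback, the evolution equations express every time derivative at $t=0$ analytically in terms of tame families and their spatial derivatives. Each coefficient of $s^j$ after the pullback involves only finitely many of these time derivatives. So the family is tame, and Lemma 2 proves Theorem 3(b).

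**Smooth metrics.** We first show that the condition on conformal Killing fields can always be met by a choice of coordinates. The identity component $\mathcal G$ of the conformal group of $q$ is compact [23], so it preserves some metric in the conformal class. The harmonic one-forms of that metric define a map $\Sigma\to T^3$ of degree $\pm1$. This map is equivariant for a homomorphism $\mathcal G\to T^3$.

The kernel of this homomorphism preserves the finite fibres over regular values. Its identity component therefore fixes an open set and is trivial, so the kernel is finite. It acts freely on a generic fibre and preserves orientation, so its order divides the degree. Hence $\mathcal G$ is a subtorus of $T^3$.

Projecting $T^3$ onto this subtorus gives an equivariant map $\Sigma\to\mathcal G$, and so $\Sigma\cong\mathcal G\times\Sigma'$. If $\mathcal G$ is nontrivial, $\Sigma'$ is a closed manifold of dimension $d\le2$ with fundamental group $\mathbb Z^d$, and is therefore a torus. In product coordinates $\mathcal G$ acts by translations.

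In these coordinates, construct $(q_s,K_s)$ as above for $s<1$ close to 1, taking $c=1$ and giving $\kappa_s$ the sign of $\kappa$. The operator $M_s$ is invertible there, so no new conformal Killing fields appear. The data are analytic by elliptic regularity. They tend to $(q,K)$ in $C^\infty$ as $s\uparrow1$, by the implicit function theorem.

Approximate $F^\mu$ and the initial lapse and shift by analytic functions as well. By Cauchy stability and the propagation of analyticity, $g$ is a $C^\infty$ limit on $[0,T]\times T^3$ of metrics that satisfy the hypotheses of part (b). A diagonal sequence proves Theorem 3(c). ∎
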